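\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Emb}{Emb}
\newcommand{\str}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Big Ramsey degrees by repeating vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hubi\v{c}ka's theorem that the big Ramsey degrees of
the universal homogeneous partial order are finite. The proof assumes no
partition theorem and uses no envelopes. Its only nontrivial input is the
existence of idempotents in compact semigroups. We list the vertices with
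repetitions, let a single ultrafilter choose the repetitions, and read off the
required copy from the list. The same argument covers the universal homogeneous
triangle-free graph.
\end{abstract}

\section{Introduction}

For relational structures $\str A$ and $\str B$, let $\Emb(\str A,\str B)$ be the
set of embeddings of $\str A$ into $\str B$. Suppose that $\str B$ is countably
infinite and $\str A$ is a finite substructure of it. The \emph{big Ramsey
degree} of $\str A$ in $\str B$ is the least $\ell\leq\omega$ such that every
finite colouring of $\Emb(\str A,\str B)$ takes at most $\ell$ values on
$\Emb(\str A,f(\str B))$ for some $f\in\Emb(\str B,\str B)$.

Let $\str P$ be the universal homogeneous partial order and $\str H$ the
universal homogeneous triangle-free graph. All we need to know is that they are
countably infinite, that every countable partial order embeds into $\str P$, and
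that every countable triangle-free graph embeds into $\str H$. Our aim is a
simple proof of the following theorem.

\begin{theorem}[Hubi\v{c}ka~\cite{Hubicka}]\label{thm:posets}
Every finite partial order has finite big Ramsey degree in $\str P$.
\end{theorem}

The subject goes back to Laver and Devlin~\cite{Devlin}, who treated the order of
the rationals; see~\cite{Survey} for a survey. Upper bounds are usually obtained
in three steps. One takes a Ramsey theorem for finite subtrees or subspaces of
each dimension, shows that every $k$ vertices lie in an \emph{envelope} of
bounded dimension, and applies the Ramsey theorem once for each possible position
of the vertices in their envelope.

The proof in~\cite{Hubicka} follows this plan, with the many-parameter form of
the Carlson--Simpson theorem~\cite{CS} as its Ramsey theorem. The combinatorial
proofs of that theorem start from the Hales--Jewett theorem, derive an infinite
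pigeonhole principle for words, and continue by induction on the number of
parameters; see~\cite{CS,Karagiannis} and the recent proof of Liu and
Patey~\cite{LiuPatey}. The determination of the exact degrees of
$\str P$~\cite{Exact} also uses the Carlson--Simpson theorem, and the general tree
theorem of~\cite{Successor} is again built on the Hales--Jewett theorem.

We replace both the Ramsey theorem and the three steps by one lemma about
ultrafilters (Lemma~\ref{lem:key}) and one recursion (Theorem~\ref{thm:words}).
Any list of the vertices of $\str P$, with repetitions allowed, gives an embedding
of $\str P$ into a fixed partial order of words: a vertex is sent to the record of
its relations to the entries of the list. A $k$-tuple of vertices then becomes a
word in an alphabet of size $4^k$. We choose the repetitions so that the colour
of this word depends only on the order in which its letters first appear.

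As in~\cite{Hubicka}, a change of the alphabet gives a second result.

\begin{theorem}[Dobrinen~\cite{Dobrinen}]\label{thm:trianglefree}
Every finite triangle-free graph has finite big Ramsey degree in $\str H$.
\end{theorem}

Several ingredients are borrowed. The two structures on words in
Section~\ref{sec:big} are variants of those in~\cite{Hubicka}, and the insight
that they tolerate the repetition of coordinates is Hubi\v{c}ka's. The statement
of Theorem~\ref{thm:words} follows from the Carlson--Simpson theorem, so only its
proof is our contribution. Idempotents were applied to words by
Carlson~\cite{Carlson} and by Furstenberg and Katznelson~\cite{FK}. The comparison
of two idempotents in Lemma~\ref{lem:key} is adapted from the ultrafilter proof of
the Hales--Jewett theorem~\cite{BBH,Blass}, and iterated limits of colourings are
familiar from the ultrafilter proofs of the Ramsey and Milliken--Taylor theorems.

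What appears to be new is the semigroup in which we work. Its elements are rules
for extending a word by copies of its own letters, in the spirit of the
duplication maps of~\cite{Successor}. In the usual semigroup of words, Carlson,
Hindman and Strauss~\cite{CHS} handle many parameters by constructing a coherent
chain of idempotents, one for each number of parameters. A rule does not need to
know which letters a word contains, and so a single ultrafilter on rules serves
all dimensions at once.

\medskip
Section~\ref{sec:prelim} recalls the facts about ultrafilters that we need.
Section~\ref{sec:rules} contains the Ramsey argument, and Section~\ref{sec:big}
deduces Theorems~\ref{thm:posets} and~\ref{thm:trianglefree}.

\section{Preliminaries}\label{sec:prelim}

We write $\Gamma^*$ for the set of finite words in an alphabet $\Gamma$ and
$\emptyset$ for the empty word. The letters of a word $u$ are
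$u_0,\dots,u_{|u|-1}$, and juxtaposition denotes concatenation. If $s$ is a word
in the alphabet $\{0,\dots,|u|-1\}$, then $u\circ s$ is the word
$u_{s_0}u_{s_1}\cdots u_{s_{|s|-1}}$.

Let $T$ be a semigroup and $\beta T$ the compact Hausdorff space of ultrafilters
on the set $T$. For $p\in\beta T$ and a function $F$ on $T$ with finite range,
$\lim_{f\to p}F(f)$ is the unique value that $F$ takes on a set belonging to $p$.
The following facts are standard~\cite[Chapters 2 and 4]{HS}. The formula
\[
 \lim_{h\to pq}F(h)=\lim_{f\to p}\,\lim_{g\to q}F(fg)
\]
defines an associative product on $\beta T$, and $p\mapsto pq$ is continuous for
each $q$. For $X\subseteq T$ the set $\beta X=\{p\in\beta T: X\in p\}$ is closed,
and it is a subsemigroup or a two-sided ideal whenever $X$ is. Finally, by the
\emph{Ellis--Numakura lemma}, every nonempty closed subsemigroup of $\beta T$
contains an \emph{idempotent}, that is, an element $e$ with $ee=e$. We recall a
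well-known consequence.

\begin{lemma}\label{lem:minimal}
Let $S$ be a nonempty subsemigroup of $T$. There is an idempotent $e\in\beta S$
such that for every $t\in\beta S$ some $y\in\beta S$ satisfies $yte=e$.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, $\beta S$ has a minimal nonempty closed left
ideal $I$. Let $e\in I$ be an idempotent. For $t\in\beta S$, the set $(\beta S)te$
is a nonempty closed left ideal contained in $I$. So it equals $I$ and contains
$e$.
\end{proof}

\section{Rules and types}\label{sec:rules}

\begin{definition}
A \emph{rule} is a sequence $f=(f^m)_{m\in\omega}$, where $f^m$ is a finite word
in the alphabet $\{0,\dots,m-1\}\cup\{\lambda\}$. Given a word $u$ and a letter
$a$, in any alphabet, we obtain the word $f(u,a)$ by appending to $u$ the word
$f^{|u|}$ with each $i$ replaced by $u_i$ and each $\lambda$ replaced by $a$.
\end{definition}

\begin{example}
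If $f^3=2\lambda0\lambda$, then $f(bcd,a)=bcd\,daba$.
\end{example}

Rules commute with substitution of letters: if a map $\pi$ between alphabets is
applied to words letter by letter, then
\begin{equation}\label{eq:natural}
 \pi(f(u,a))=f(\pi(u),\pi(a)).
\end{equation}
For rules $f$ and $g$ there is a unique rule $fg$ such that
\[
 (fg)(u,a)=g(f(u,a),a)\qquad\text{for all $u$ and $a$.}
\]
Indeed, the case $u=01\cdots(m-1)$, $a=\lambda$ defines $(fg)^m$, and the other
cases follow by~\eqref{eq:natural}. The rules thus form a semigroup $T$. The rules
in which $\lambda$ never occurs form a nonempty subsemigroup $S$. The rules $f$
such that $\lambda$ occurs in every $f^m$ form a nonempty two-sided ideal $V$.

Fix a finite alphabet $\Gamma$. For a finite colouring $c$ of $\Gamma^*$, a letter
$a\in\Gamma$ and $p\in\beta T$, define the finite colouring $p_ac$ of $\Gamma^*$ by
\[
 (p_ac)(u)=\lim_{f\to p}c(f(u,a)).
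\]
The definition of the product in $\beta T$ gives $(pq)_ac=p_a(q_ac)$. We now find
an ultrafilter for which adding a letter that is already present has no effect.

\begin{lemma}\label{lem:key}
There is $q\in\beta V$ such that
\[
 (q_aq_bc)(u)=(q_bc)(u)
\]
for every finite colouring $c$ of $\Gamma^*$, all $a,b\in\Gamma$, and every
$u\in\Gamma^*$ in which $a$ occurs.
\end{lemma}
\begin{proof}
Take $e\in\beta S$ from Lemma~\ref{lem:minimal}. Since $\beta V$ is an ideal,
$(\beta V)e$ is a closed subsemigroup of $\beta V$. Let $p$ be an idempotent in
it and put $q=ep$. Then $q\in\beta V$, $pe=p$ and $eq=q$.

Suppose that $u_i=a$, and put $U=\{v\in\Gamma^*:|v|>i,\ v_i=a\}$. For
$x,x'\in\beta T$ write $x\sim x'$ if $x_ad$ and $x'_ad$ agree on $U$ for every
finite colouring $d$ of $\Gamma^*$. This equivalence is preserved by
multiplication on the right, because $d$ is arbitrary, and by multiplication on
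the left, because every extension of a word in $U$ lies in $U$.

For a rule $f$, define $\bar f\in S$ by replacing $\lambda$ with $i$ in $f^m$ for
$m>i$, and deleting $\lambda$ from $f^m$ for $m\leq i$. Then $\bar f(v,a)=f(v,a)$
for all $v\in U$. Hence the image $t\in\beta S$ of $p$ under $f\mapsto\bar f$
satisfies $t\sim p$. Choose $y$ with $yte=e$. Then
\[
 e=yte\sim ype=yp,\qquad\text{and so}\qquad q=ep\sim ypp=yp\sim e.
\]
Rules in $S$ ignore their second argument, so $e_a=e_b$. As $u\in U$, we get
\[
 (q_aq_bc)(u)=(e_aq_bc)(u)=(e_bq_bc)(u)=((eq)_bc)(u)=(q_bc)(u).\qedhere
\]
\end{proof}

\begin{definition}
The \emph{type} $\tau(w)$ of a word $w$ is the word obtained by keeping only the
first occurrence of each letter; for instance $\tau(bbabc)=bac$. A nonempty word
is \emph{fresh} if its last letter occurs in it only once.
\end{definition}

\begin{theorem}\label{thm:words}
For every finite colouring $c$ of $\Gamma^*$ there are finite words
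$s^0,s^1,\dots$, each an initial segment of the next, such that the set of letters
of $s^n$ is $\{0,\dots,n-1\}$ and, for fresh $w\in\Gamma^*$, the colour
$c(w\circ s^{|w|})$ depends only on $\tau(w)$.
\end{theorem}
\begin{proof}
Take $q$ from Lemma~\ref{lem:key}. Define colourings $c_h$, $h\in\Gamma^*$, by
$c_\emptyset=c$ and $c_{ah}=q_ac_h$. Put $s^0=\emptyset$. Given $s^n$, choose
$f\in V$ such that
\[
 c_h(f(u,a))=c_{ah}(u)
\]
for all $a\in\Gamma$ and $u,h\in\Gamma^*$ with $|u|=|s^n|$ and $|h|\leq|\Gamma|$.
This is possible because there are finitely many conditions, and each holds for a
set of rules belonging to $q$. Put $s^{n+1}=f(s^n,n)$. This word extends $s^n$,
and its set of letters is $\{0,\dots,n\}$ because $f\in V$.

Write $[w]$ for $w\circ s^{|w|}$, and note that $[w]$ contains the same letters as
$w$. If $|w|=n$ and $f$ is the rule chosen at step $n$, then $[wa]=f([w],a)$
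by~\eqref{eq:natural}. Therefore
\begin{equation}\label{eq:step}
 c_h([wa])=c_{ah}([w])\qquad\text{whenever }|h|\leq|\Gamma|.
\end{equation}
We show by induction on $|w|$ that
\begin{equation}\label{eq:type}
 c_h([w])=c_{\tau(w)h}(\emptyset)
 \qquad\text{whenever $h\neq\emptyset$ and $|\tau(w)h|\leq|\Gamma|$.}
\end{equation}
This is trivial for the empty word, so consider a word $wa$. If $a$ does not occur
in $w$, then $\tau(wa)=\tau(w)a$, and we use~\eqref{eq:step} and the induction
hypothesis for $w$ and $ah$. If $a$ occurs in $w$, then $\tau(wa)=\tau(w)$. Since
$h\neq\emptyset$, Lemma~\ref{lem:key} gives $c_{ah}([w])=c_h([w])$, and we
use~\eqref{eq:step} and the induction hypothesis for $w$ and $h$.

Finally, if $wa$ is fresh, then~\eqref{eq:step} and~\eqref{eq:type} give
$c([wa])=c_a([w])=c_{\tau(wa)}(\emptyset)$.
\end{proof}

\section{Big Ramsey degrees}\label{sec:big}

Let $\Sigma$ be a finite alphabet with a distinguished letter $E$ (for ``equal''),
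and let $O$ be the set of words in $\Sigma^*$ that end with $E$ and contain no
other $E$. Let $\rho\colon\omega\times\omega\to\Sigma$ be a function such that
$\rho(x,y)=E$ if and only if $x=y$. A \emph{list} is a sequence
$z=(z_i)_{i\in\omega}$ with range $\omega$. Each list defines a map
$\varphi_z\colon\omega\to O$ by
\[
 \varphi_z(x)=\rho(x,z_0)\,\rho(x,z_1)\cdots\rho(x,z_i),
 \qquad\text{where $i$ is least with $z_i=x$.}
\]

\begin{corollary}\label{cor:lists}
For every $k\geq1$ and every finite colouring $\chi$ of $O^k$ there is a list $z$
such that $\chi$ takes fewer than $3\,(|\Sigma|^k)!$ values on
$\varphi_z[\omega]^k$.
\end{corollary}
\begin{proof}
Put $\Gamma=\Sigma^k$ and view a word $u\in\Gamma^*$ as a matrix with $k$ rows. If
every row contains $E$, cut each row after its first $E$ and let $c(u)$ be the
$\chi$-colour of the resulting element of $O^k$. Give all other words one fixed
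colour. Apply Theorem~\ref{thm:words} to $c$, and let $z$ be the list extending
all the words $s^n$.

Given $x_1,\dots,x_k\in\omega$, put $n=1+\max_\ell x_\ell$ and define a word $w$
of length $n$ by $w_j=(\rho(x_1,j),\dots,\rho(x_k,j))$. It is fresh, because the
row of the largest $x_\ell$ has its only $E$ in the last column. Cutting row
$\ell$ of $w\circ s^n$ after its first $E$ gives $\varphi_z(x_\ell)$. Hence
$\chi(\varphi_z(x_1),\dots,\varphi_z(x_k))=c(w\circ s^n)$ depends only on
$\tau(w)$. The number of types is
$\sum_{j=0}^{|\Gamma|}|\Gamma|!/j!<3\,|\Gamma|!$.
\end{proof}

It remains to put a structure on $O$ for which every $\varphi_z$ is an embedding.
The next two subsections are independent of each other.

\subsection{Triangle-free graphs}

Let $\str H$ have vertex set $\omega$ and put $\Sigma=\{0,1,E\}$. For $x\neq y$
let $\rho(x,y)$ be $1$ if $x$ and $y$ are adjacent, and $0$ otherwise. Define a
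graph $\str G$ on $O$ as follows. Words of equal length are not adjacent. Words
$u,v$ with $|u|<|v|$ are adjacent if and only if $v_{|u|-1}=1$ and there is no
$j<|u|$ with $u_j=v_j=1$.

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
Two neighbours of $u$ that are longer than $u$ both have the letter $1$ at index
$|u|-1$, so they are not adjacent. Thus $\str G$ is triangle-free, and there is an
embedding $\iota\colon\str G\to\str H$.

For any list $z$ and $x\neq y$, the words $u=\varphi_z(x)$ and $v=\varphi_z(y)$
have different lengths, say $|u|<|v|$. Then $v_{|u|-1}=\rho(y,x)$. Moreover,
$u_j=v_j=1$ means that $z_j$ is a common neighbour of $x$ and $y$, which is
impossible if they are adjacent. So $\varphi_z$ embeds $\str H$ into $\str G$.
Given a finite colouring of $k$-tuples of vertices of $\str H$, pull it back along
$\iota$ and take $z$ from Corollary~\ref{cor:lists}. The $k$-tuples in the copy
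$\iota(\varphi_z(\str H))$ have fewer than $3\,(3^k)!$ colours.
\end{proof}

\subsection{Partial orders}

Let $\str P=(\omega,\leq_{\str P})$. Put $\Sigma=\{L,E,X,R\}$ and order it so that
$L$ is least, $R$ is greatest, and $E$ and $X$ are incomparable. Define
\[
 \rho(x,y)=
 \begin{cases}
  L&\text{if }x<_{\str P}y,\\
  E&\text{if }x=y,\\
  R&\text{if }y<_{\str P}x,\\
  X&\text{otherwise.}
 \end{cases}
\]

\begin{definition}
For $u,v\in O$ put $u\preceq v$ if there is $i<\min(|u|,|v|)$, called a
\emph{witness}, such that $u_i\leq E\leq v_i$ and $u_j\leq v_j$ for all $j\leq i$.
\end{definition}

\begin{prop}\label{prop:order}
The structure $\str O=(O,\preceq)$ is a partial order, and $\varphi_z$ embeds
$\str P$ into $\str O$ for every list $z$.
\end{prop}
\begin{proof}
The last index of $u$ witnesses $u\preceq u$. Suppose that $u\preceq v\preceq w$,
and let $i$ be the smaller of the two witnesses. Then $u_j\leq v_j\leq w_j$ for
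all $j\leq i$, and $E$ lies between $u_i$ and $v_i$ or between $v_i$ and $w_i$. So
$i$ witnesses $u\preceq w$. If moreover $w=u$, then $u_j=v_j$ for all $j\leq i$
and $u_i=v_i=E$, so $u=v$. Thus $\str O$ is a partial order.

If $i$ witnesses $\varphi_z(x)\preceq\varphi_z(y)$, then
$x\leq_{\str P}z_i\leq_{\str P}y$. In particular, $\varphi_z$ is injective.
Conversely, let $x<_{\str P}y$. Then $\rho(x,z_j)\leq\rho(y,z_j)$ for every $j$:
if the first letter is $E$ or $R$ then the second is $R$, and if the first is $X$
then the second is $X$ or $R$. Hence the least $i$ with $z_i\in\{x,y\}$ witnesses
$\varphi_z(x)\preceq\varphi_z(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
Let $\str A$ be a partial order with $k\geq1$ vertices and let $\chi$ be a finite
colouring of $\Emb(\str A,\str P)$. Enumerate $\str A$, regard its embeddings as
$k$-tuples, and extend $\chi$ to a finite colouring of $\omega^k$. Since $\str O$
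is a countable partial order, there is an embedding $\iota\colon\str O\to\str P$.
Apply Corollary~\ref{cor:lists} to the pullback of $\chi$ along $\iota$ to obtain
a list $z$. By Proposition~\ref{prop:order}, $f=\iota\circ\varphi_z$ embeds
$\str P$ into itself, and $\chi$ takes fewer than $3\,(4^k)!$ values on
$\Emb(\str A,f(\str P))$.
\end{proof}

\section{Concluding remarks}

\subsection{Optimality}
The bound $3\,(4^k)!$ counts all types and is far from sharp. The exact degrees of
$\str P$ are found in~\cite{Exact} by a finer analysis, which we do not simplify.

\subsection{Effectivity}
Our argument uses the axiom of choice and gives no information on the complexity
of the copy it produces. For such questions the combinatorial proofs remain the
appropriate tool; see~\cite{LiuPatey} for the Carlson--Simpson lemma
and~\cite{CDT} for the Henson graphs.

\begin{thebibliography}{99}

\bibitem{Successor}
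M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y,
J.~Ne\v{s}et\v{r}il, and A.~Zucker.
Ramsey theorem for trees with successor operation.
arXiv:2311.06872, 2023.

\bibitem{Exact}
M.~Balko, D.~Chodounsk\'y, N.~Dobrinen, J.~Hubi\v{c}ka, M.~Kone\v{c}n\'y,
L.~Vena, and A.~Zucker.
Characterisation of the big Ramsey degrees of the generic partial order.
arXiv:2303.10088, 2023.

\bibitem{BBH}
V.~Bergelson, A.~Blass, and N.~Hindman.
Partition theorems for spaces of variable words.
\emph{Proceedings of the London Mathematical Society}, 68:449--476, 1994.

\bibitem{Blass}
A.~Blass.
Ultrafilters: where topological dynamics = algebra = combinatorics.
\emph{Topology Proceedings}, 18:33--56, 1993.

\bibitem{Carlson}
T.~J. Carlson.
Some unifying principles in Ramsey theory.
\emph{Discrete Mathematics}, 68:117--169, 1988.

\bibitem{CHS}
T.~J. Carlson, N.~Hindman, and D.~Strauss.
An infinitary extension of the Graham--Rothschild parameter sets theorem.
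\emph{Transactions of the American Mathematical Society}, 358:3239--3262, 2006.

\bibitem{CS}
T.~J. Carlson and S.~G. Simpson.
A dual form of Ramsey's theorem.
\emph{Advances in Mathematics}, 53:265--290, 1984.

\bibitem{CDT}
P.~Cholak, N.~Dobrinen, and H.~Towsner.
The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$.
arXiv:2606.30885, 2026.

\bibitem{Devlin}
D.~Devlin.
\emph{Some partition theorems and ultrafilters on $\omega$}.
PhD thesis, Dartmouth College, 1979.

\bibitem{Dobrinen}
N.~Dobrinen.
The Ramsey theory of the universal homogeneous triangle-free graph.
\emph{Journal of Mathematical Logic}, 20:2050012, 2020.

\bibitem{FK}
H.~Furstenberg and Y.~Katznelson.
Idempotents in compact semigroups and Ramsey theory.
\emph{Israel Journal of Mathematics}, 68:257--270, 1989.

\bibitem{HS}
N.~Hindman and D.~Strauss.
\emph{Algebra in the Stone--\v{C}ech Compactification}.
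Second edition, De Gruyter, 2012.

\bibitem{Hubicka}
J.~Hubi\v{c}ka.
Big Ramsey degrees using parameter spaces.
\emph{Advances in Mathematics}, 478, 2025. arXiv:2009.00967.

\bibitem{Survey}
J.~Hubi\v{c}ka and A.~Zucker.
A survey on big Ramsey structures.
arXiv:2407.17958, 2024.

\bibitem{Karagiannis}
N.~Karagiannis.
A combinatorial proof of an infinite version of the Hales--Jewett theorem.
\emph{Journal of Combinatorics}, 4:273--291, 2013.

\bibitem{LiuPatey}
L.~Liu and L.~Patey.
The reverse mathematics of the Ordered Variable Word theorem.
arXiv:2606.12962, 2026.

\end{thebibliography}
\end{document}
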